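\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\bO}{\partial\Omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}
\title[Integration operators on convex domains]{Integration operators between Hardy spaces on convex domains of $\Cn$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the boundedness of the Volterra type operator $J_g:H^p\to H^q$, $p\le q$, on every bounded convex domain of $\Cn$, without smoothness or finite type assumptions. For $q<p$ we show that the criterion known for the ball, $g\in H^r$ with $1/r=1/q-1/p$, holds on all these domains when $p\le2$. It holds for all exponents on products of convex domains that have finite type or dimension at most two, but it fails on a convex domain in each dimension $n\ge3$. Thus Pau's theorem extends in full to all bounded convex domains of $\Cn$ if and only if $n\le 2$.
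\end{abstract}
\maketitle

\section{Introduction and main results}
Let $\Omega\subset\Cn$ be a bounded domain, star-shaped about the origin, and write $H(\Omega)$ for its holomorphic functions. Each $g\in H(\Omega)$ induces the operator
\[
J_gf(z)=\int_0^1f(tz)\,Rg(tz)\,\frac{dt}{t},\qquad Rg=\sum_{k=1}^n z_k\frac{\partial g}{\partial z_k},
\]
which is determined by $J_gf(0)=0$ and $R(J_gf)=f\,Rg$. On the Hardy spaces of the disc its boundedness was settled by Pommerenke \cite{Pom}, Aleman and Siskakis \cite{AS}, and Aleman and Cima \cite{AC}. The definition in several variables is due to Hu \cite{Hu}. On the unit ball, Pau \cite{Pau} proved that $J_g:H^p\to H^q$ is bounded exactly when $g\in BMOA$ if $p=q$, when $(1-|z|)^{1-n(1/p-1/q)}Rg(z)$ is bounded if $p<q$ (see also \cite{AvS}), and when $g\in H^r$, $1/r=1/q-1/p$, if $q<p$. Later work treats Bergman spaces, weights and optimal domains in the ball \cite{MPPW,PWXZ,EP}, as well as Dirichlet series \cite{BPS,LW}. We are not aware of a version of Pau's theorem on weakly convex domains, even smooth ones of finite type.

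In this paper we assume only the following.
\begin{enumerate}
\item[(H1)] $\Omega$ is bounded and star-shaped with respect to every point of some ball $B(0,\rho)$.
\item[(H2)] Every boundary point lies on a complex hyperplane that does not meet $\Omega$.
\end{enumerate}
Both conditions hold for every bounded convex domain containing the origin.

Let $m$ be the Minkowski functional of $\Omega$, and put $\delta=1-m$; this is comparable to the distance to $\bO$. Lebesgue measure has the polar form $dv(t\zeta)=t^{2n-1}dt\,d\sigma(\zeta)$, where $\sigma$ is comparable to surface measure on $\bO$. The Hardy space $H^p=H^p(\Omega)$ is defined by
\[
\|f\|_{H^p}^p=\sup_{0<t<1}\int_{\bO}|f(t\zeta)|^p\,d\sigma(\zeta)<\infty .
\]
(On a polydisc this involves the whole boundary, not the distinguished one.) For $a\in\Omega$ set
\begin{gather*}
D(a)=\{w\in\Cn: a+\lambda w\in\Omega\text{ whenever }|\lambda|\le1\},\qquad W(a)=\frac{v(D(a))}{\delta(a)},\\
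T(a)=\{z\in\Omega: tz\in a+\tfrac12D(a)\text{ for some }0<t\le1\}.
\end{gather*}
A positive measure $\mu$ on $\Omega$ is a \emph{Carleson measure} if
\[
\|\mu\|_C=\sup_{a\in\Omega}\mu(T(a))/W(a)<\infty.
\]
We define $BMOA(\Omega)$ as the set of $g\in H(\Omega)$ for which $d\mu_g=|Rg|^2\delta\,dv$ is a Carleson measure. On the ball, $W(a)\asymp(1-|a|)^n$ and these are the usual notions.

\begin{theorem}\label{t1}
Let $0<p<\infty$ and $g\in H(\Omega)$. The operator $J_g$ is bounded on $H^p$ if and only if $g\in BMOA(\Omega)$, and $\|J_g\|_{H^p\to H^p}\asymp\|\mu_g\|_C^{1/2}$.
\end{theorem}

\begin{theorem}\label{t2}
Let $0<p<q<\infty$ and $g\in H(\Omega)$. Then
\[
\|J_g\|_{H^p\to H^q}\asymp\sup_{z\in\Omega}\ \delta(z)\,W(z)^{\frac1q-\frac1p}\,|Rg(z)|,
\]
and one side is finite if and only if the other is.
\end{theorem}

We say that a domain has \emph{finite type} if its boundary is $C^\infty$ and has finite order of contact with each complex line.

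\begin{theorem}\label{t3}
Let $0<q<p<\infty$, $1/r=1/q-1/p$ and $g\in H(\Omega)$. Assume one of the following.
\begin{enumerate}
\item[(a)] $p\le2$.
\item[(b)] $\Omega$ is a product of one or more convex domains, each of which has finite type or has dimension at most two.
\end{enumerate}
Then $J_g:H^p\to H^q$ is bounded if and only if $g\in H^r$, and
\[
\|J_g\|_{H^p\to H^q}\asymp\|g-g(0)\|_{H^r}.
\]
\end{theorem}

Case (b) includes the ball, so these three theorems contain Pau's. It also includes polydiscs and all bounded convex domains of $\mathbb C^2$. One would expect Theorem \ref{t3} to hold on every convex domain for all exponents. This is false.

\begin{theorem}\label{t4}
For every $n\ge3$ there is a bounded convex Reinhardt domain $\Omega\subset\Cn$ with the following property. If $p>4(n-1)/(n-2)$ and $0<q<p/2$, then $J_g:H^p\to H^q$ is bounded for some $g\notin H^r$.
\end{theorem}

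So the $H^r$ criterion holds for all $q<p$ on all bounded convex domains of $\Cn$ precisely when $n\le2$. Moreover, the bound $2$ in (a) cannot be replaced by any number larger than $4$. For general convex domains with $n\ge3$, we do not decide the exponents with $p>2$ that lie outside Theorem \ref{t4}. In particular the range $2<p\le4$ remains open.

The proofs in \cite{Pau} use the Hardy--Stein identities and the nonisotropic metric of the sphere, and neither is available here. We work with the sets $D(a)$, which correspond to the polydiscs of \cite{McN,NPZ}. Their small multiples satisfy a covering lemma on every domain considered. This yields a Carleson embedding theorem (Theorem \ref{carl}), known from H\"ormander \cite{Ho} for strongly pseudoconvex domains and from Amar \cite{Am} for convex domains of finite type. For necessity we combine Luecking's randomization \cite{Lu} and a level set decomposition in the style of \cite{CMS} with a truncation argument. What can fail for $p>2$ is the control of the overlap of large multiples of the $D(a)$. Our counterexample is modelled on the light cone, whose effect on Bergman projections goes back to B\'ekoll\'e and Bonami \cite{BB}. Related extra hypotheses appear in the Bergman space embedding theorems of \cite{NS,LLW}.

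Section \ref{s2} develops the geometry. Sections \ref{s3}--\ref{s6} prove the four theorems in order, and Section \ref{s7} proves a square function estimate stated in Section \ref{s2}. Constants, including those implicit in $\lesssim$ and $\asymp$, depend only on $\Omega$ and the exponents unless we say otherwise. We write $\|\cdot\|_p$ for the norm of $L^p(\sigma)$.

\section{Background}\label{s2}
After a dilation, $\Omega\subset B(0,1)$. By (H1), $|m(z)-m(w)|\le|z-w|/\rho$. Hence $\Omega$ is a Lipschitz domain and $\rho\delta(z)\le\dist(z,\bO)\le\delta(z)$. The notation $a=(1-h)\zeta$ always means that $\zeta\in\bO$ and $h=\delta(a)$, with $\zeta$ arbitrary if $a=0$.

\subsection{Square functions}
Let $\Gamma(\zeta)=\{z\in\Omega:|z-\zeta|<(4/\rho)\dist(z,\bO)\}$, and put
\[
\mathcal Nu(\zeta)=\sup_{\Gamma(\zeta)}|u|,\qquad \mathcal Su(\zeta)^2=\int_{\Gamma(\zeta)}|\nabla u|^2\delta^{2-2n}\,dv .
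\]
We use the following results of Dahlberg \cite{D1,D2}, valid on bounded Lipschitz domains.

\begin{known}\label{dahl}
Let $u$ be harmonic in $\Omega$. If $u$ is continuous on $\overline\Omega$, then $\|\mathcal Nu\|_2\lesssim\|u\|_2$. If $u(0)=0$, then $\|\mathcal Nu\|_p\asymp\|\mathcal Su\|_p$ for $0<p<\infty$.
\end{known}

For a Borel function $\Psi$ on $\Omega$ and $\xi\in\bO$, define
\[
\Psi^+(\xi)=\sup_{0\le t<1}|\Psi(t\xi)|,\qquad \cG\Psi(t\xi)^2=\int_0^t|\Psi(\tau\xi)|^2(1-\tau)\,d\tau,
\]
and let $G\Psi(\xi)=\lim_{t\to1}\cG\Psi(t\xi)$. The next statement is deduced from Theorem \ref{dahl} in Section \ref{s7}.

\begin{proposition}\label{LP}
For $0<p<\infty$ and $F\in H(\Omega)$,
\[
\|F^+\|_p\asymp\|F\|_{H^p},\qquad \|G(RF)\|_p\asymp\|F-F(0)\|_{H^p}.
\]
If $F$ is holomorphic near $\overline\Omega$, then $\|F\|_{H^p}\asymp\|F\|_p$.
\end{proposition}

In particular,
\begin{equation}\label{basic}
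\|J_gf\|_{H^q}\asymp\|G(fRg)\|_q .
\end{equation}

\subsection{Norms attached to a point}
Let $\cL$ be the set of complex linear functionals $\ell$ with $1\notin\ell(\Omega)$. It is compact, it contains a neighbourhood of $0$, and $|\ell|\le1/\rho$ on it. By (H2), each $\zeta\in\bO$ satisfies $\ell(\zeta)=1$ for some $\ell\in\cL$. Therefore $D(a)$ is the open unit ball of the norm
\[
\|w\|_a=\max_{\ell\in\cL}\frac{|\ell(w)|}{|1-\ell(a)|}.
\]
Note that $B(0,\rho\delta(a))\subset D(a)\subset B(0,1)$. We have
\begin{equation}\label{ray}
|1-\ell(tz)|\asymp1-t+|1-\ell(z)|,\qquad z\in\overline\Omega,\ 0\le t\le1,\ \ell\in\cL.
\end{equation}
Indeed, $B(tz,\rho(1-t))\subset\Omega$ gives $|1-\ell(tz)|\ge\rho(1-t)|\ell|$, and hence $|1-\ell(z)|\lesssim|1-\ell(tz)|$. The rest follows from $1-\ell(tz)=1-t+t(1-\ell(z))$.

By \eqref{ray}, $\delta(z)\asymp\min_{\ell}|1-\ell(z)|$. Since $|1-\ell(z)|/|1-\ell(a)|$ differs from $1$ by at most $\|z-a\|_a$, we get $D(z)\subset(1+\|z-a\|_a)D(a)$ for $z\in\Omega$, and
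\begin{equation}\label{loc}
\|\cdot\|_z\asymp\|\cdot\|_a,\quad\delta(z)\asymp\delta(a),\quad W(z)\asymp W(a)\qquad\text{if }\|z-a\|_a\le\tfrac12 .
\end{equation}
Each $z\in T(a)$ is at distance $\lesssim\delta(a)$ from $a+\frac12D(a)$. Thus
\begin{equation}\label{tent}
\|z-a\|_a\lesssim1,\qquad |1-\ell(a)|\lesssim|1-\ell(z)|+\delta(a)\qquad(z\in T(a),\ \ell\in\cL).
\end{equation}

\subsection{Boundary balls}
For $\zeta\in\bO$ and $h,K>0$ put
\[
|w|_{\zeta,h}=\max_{\ell\in\cL}\frac{|\ell(w)|}{h+|1-\ell(\zeta)|},\qquad Q_K(\zeta,h)=\{\xi\in\bO:|\xi-\zeta|_{\zeta,h}<K\}.
\]
These norms decrease with $h$. They satisfy $|w|_{\zeta,h}\le\lambda|w|_{\zeta,\lambda h}$ for $\lambda\ge1$, and $|w|_{\zeta,h}\le|w|/(\rho h)$. By \eqref{ray}, $|\cdot|_{\zeta,h}\asymp\|\cdot\|_a$ when $a=(1-h)\zeta$. We can therefore fix $0<\varepsilon\le1/3$ so small that
\begin{equation}\label{box}
\xi\in Q_{5\varepsilon}(\zeta,h),\ \ 0<h'\le h\le1\quad\Longrightarrow\quad(1-h')\xi\in T((1-h)\zeta).
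\end{equation}
We write $Q=Q_\varepsilon$. If $Q(\zeta,h)$ meets $Q(\zeta',h')$ and $h,h'\le\bar h$, then comparing denominators at a common point gives $|\cdot|_{\zeta,\bar h}\le2|\cdot|_{\zeta',\bar h}$. Hence
\begin{equation}\label{eng}
Q(\zeta',h')\subset Q_{5\varepsilon}(\zeta,\bar h).
\end{equation}

\begin{lemma}\label{geo}
Let $a=(1-h)\zeta$.
\begin{enumerate}
\item[(a)] If $S\supset D(a)$ is convex and balanced, then $\sigma(\bO\cap(a+S))\lesssim v(S)/h$.
\item[(b)] There are constants $0<\eta\le\rho/4$ and $A\ge1$ such that $t\xi\in a+2\eta D(a)$, with $\xi\in\bO$ and $t\ge0$, implies $\xi\in Q(\zeta,Ah)$ and $1-t\asymp h$.
\item[(c)] For fixed $\lambda>0$ and $K\ge\varepsilon$, $\sigma(Q_K(\zeta,\lambda h))\asymp W(a)$.
\item[(d)] For $0<\theta\le1$, $W((1-\theta h)\zeta)\lesssim\theta W(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The points $t\xi$ with $\xi\in\bO\cap(a+S)$ and $1-h/2<t<1$ lie in $a+CS$. Now use polar coordinates.

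(b) By \eqref{loc}, $1-t\asymp h$. Therefore
\[
|\xi-\zeta|_{\zeta,Ah}\le|t\xi-a|_{\zeta,h}+\frac{|\xi-t\xi|+|a-\zeta|}{\rho Ah}\lesssim\eta+\frac1A .
\]

(c) The upper bound follows from (a). By (b) and polar coordinates, $v(D(a))\lesssim h\,\sigma(Q(\zeta,Ah))$. Applying this with a small fixed multiple of $h$ gives the lower bound.

(d) Let $D_h$ be the unit ball of $|\cdot|_{\zeta,h}$, and take $\ell\in\cL$ with $\ell(\zeta)=1$. Then $|\ell|<\theta h$ on $D_{\theta h}$. So the sets $D_{\theta h}+\lambda\zeta$, with $\lambda\in2\theta h(\mathbb Z+i\mathbb Z)$ and $|\lambda|\le2h$, are disjoint subsets of $CD_h$. It follows that $v(D_{\theta h})\lesssim\theta^2v(D_h)$.
\end{proof}

\subsection{Maximal functions and mean values}
For $u\ge0$ on $\bO$, let $\cM u(\xi)$ be the supremum of the means of $u$ over the sets $Q(\zeta,h)$ containing $\xi$. Only $h\le A$ matters, since $Q(\zeta,A)=\bO$ by Lemma \ref{geo}(b) with $a=0$. From any family of these sets, the Vitali procedure extracts disjoint sets $Q(\zeta_j,h_j)$ such that each member $Q(\zeta',h')$ meets one of them with $h'\le2h_j$. By \eqref{eng} and Lemma \ref{geo}(c), $\cM$ is of weak type $(1,1)$, and so it is bounded on $L^s(\sigma)$ for $s>1$. Put $\cM_su=(\cM u^s)^{1/s}$.

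For $U\ge0$ on $\Omega$ define
\[
U^*(\xi)=\sup\{U((1-h)\zeta):\xi\in Q(\zeta,h),\ 0<h\le1\}.
\]
Call points $a_j=(1-h_j)\zeta_j$ a \emph{disjoint family} if the sets $Q_j=Q(\zeta_j,h_j/2)$ are pairwise disjoint. Note that $\sigma(Q_j)\asymp W(a_j)$.

\begin{lemma}\label{cov}
For $U\ge0$ and $\lambda>0$ there is a disjoint family $\{a_j\}$ with $\{U>\lambda\}\subset\bigcup_jT(a_j)$ and $Q_j\subset\{U^*>\lambda\}$.
\end{lemma}
\begin{proof}
Apply the Vitali procedure to the sets $Q(\zeta,h)$ with $U((1-h)\zeta)>\lambda$. Replace each selected $h$ by $\min(2h,1)$, and use \eqref{eng} and \eqref{box}.
\end{proof}

Let $\widetilde u((1-h)\zeta)$ be the mean of $u$ over $Q(\zeta,Ah)$. Clearly $\widetilde u^{\,*}\le\cM u$.

\begin{lemma}\label{mean}
Let $f,\Psi\in H(\Omega)$ and $0<p,s<\infty$.
\begin{enumerate}
\item[(a)] $\||f|^*\|_p\lesssim\|f\|_{H^p}$ and $|f(a)|\lesssim W(a)^{-1/p}\|f\|_{H^p}$.
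\item[(b)] $(\cG\Psi)^*\lesssim\cM_s(G\Psi)$.
\item[(c)] If $\Phi\ge0$ is plurisubharmonic, $u\ge0$ and $0<h\le1$, then
\[
\int_{\bO}\Phi((1-h)\xi)\,u(\xi)\,d\sigma(\xi)\lesssim\frac1h\int_{\{h/C\le\delta\le Ch\}}\Phi\,\widetilde u\,dv .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $B_a=a+\eta D(a)$. Since $D(a)$ is balanced, $\Phi(a)$ is at most the mean of $\Phi$ over $B_a$. By Lemma \ref{geo}(b) and (c),
\begin{equation}\label{sub}
\Phi(t\xi)\le\phi(\xi)\ \text{ for all }t\xi\in B_a\quad\Longrightarrow\quad\Phi(a)\lesssim\widetilde\phi(a).
\end{equation}

(a) Take $\Phi=|f|^s$ and $\phi=(f^+)^s$, first with $s=p/2$ and then with $s=p$, and use Proposition \ref{LP}.

(b) Let $a=t\zeta$ with $t\ge1/2$. The function
\[
\Phi(z)=\Big(\int_0^1|\Psi(\tau z)|^2(1-\tau t)\,d\tau\Big)^{s/2}
\]
is a positive power of the norm of a Hilbert space valued holomorphic map, so it is plurisubharmonic. Also $\Phi(a)\ge\cG\Psi(a)^s$. If $t'\xi\in B_a$, then $t'\ge1/4$ and $1-\tau t\asymp1-\tau t'$, whence $\Phi(t'\xi)\lesssim G\Psi(\xi)^s$. Thus \eqref{sub} gives $\cG\Psi(a)^s\lesssim\widetilde\phi(a)$ with $\phi=(G\Psi)^s$. For $t<1/2$ the same bound follows from $\cG\Psi(a)\le\cG\Psi(\zeta/2)$ and $\widetilde\phi(\zeta/2)\lesssim\widetilde\phi(a)$.

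(c) Bound $\Phi(z)$, for $z=(1-h)\xi$, by its mean over $B_z$, and change the order of integration. If $w=(1-h')\zeta'$ lies in $B_z$, then $h'\asymp h$, $v(B_z)\asymp hW(w)$ and $z\in w+2\eta D(w)$. The last relation forces $\xi\in Q(\zeta',Ah')$, and the estimate follows.
\end{proof}

Multiplying (c) by $h$ and integrating in $h$, we obtain
\begin{equation}\label{fub}
\int_{\bO}u(\xi)\int_0^1\Phi(t\xi)(1-t)\,dt\,d\sigma(\xi)\lesssim\int_\Omega\Phi\,\widetilde u\,\delta\,dv .
\end{equation}

\subsection{Test functions and Carleson measures}
Given $a\in\Omega$, choose $\ell_1,\dots,\ell_n\in\cL$ that maximize the modulus of the determinant of the functionals $\ell_i/t_i$, where $t_i=|1-\ell_i(a)|$. By Cramer's rule, $\|w\|_a\asymp\max_i|\ell_i(w)|/t_i$. Define
\[
k_a(z)=\prod_{i=1}^n\frac{t_i}{1+t_i-\ell_i(z)} .
\]
By \eqref{ray} with $t=1/(1+t_i)$, we have $|1+t_i-\ell_i(z)|\asymp t_i+|\ell_i(z-a)|$ on $\overline\Omega$. Hence $k_a$ is holomorphic near $\overline\Omega$, and
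\begin{equation}\label{ka}
|k_a(z)|\asymp\prod_{i=1}^n\Big(1+\frac{|\ell_i(z-a)|}{t_i}\Big)^{-1}\lesssim\frac1{1+\|z-a\|_a}.
\end{equation}
From \eqref{tent}, Lemma \ref{geo}(a) with $S=2^iD(a)$, and Proposition \ref{LP},
\begin{equation}\label{test}
|k_a|\asymp1\ \text{ on }T(a),\qquad\|k_a^N\|_{H^p}^p\lesssim W(a)\quad\text{if }Np>2n.
\end{equation}
From now on $N$ is a large fixed integer.

\begin{theorem}\label{carl}
For a positive Borel measure $\mu$ and a Borel function $U\ge0$ on $\Omega$,
\[
\int_\Omega U\,d\mu\lesssim\|\mu\|_C\int_{\bO}U^*\,d\sigma.
\]
For $0<p<\infty$, the embedding $H^p\subset L^p(\mu)$ is bounded if and only if $\mu$ is a Carleson measure, and its norm is comparable to $\|\mu\|_C^{1/p}$.
\end{theorem}
\begin{proof}
Lemma \ref{cov} gives $\mu\{U>\lambda\}\lesssim\|\mu\|_C\,\sigma\{U^*>\lambda\}$, which proves the first assertion. The second follows from Lemma \ref{mean}(a) and \eqref{test}.
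\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}
\subsection{Sufficiency}
Let $\mu_g$ be a Carleson measure. Suppose that $p\ge2$, and let $u\ge0$ have norm one in $L^{(p/2)'}(\sigma)$. By \eqref{fub}, Theorem \ref{carl} and Lemma \ref{mean}(a),
\[
\int_{\bO}G(fRg)^2u\,d\sigma\lesssim\int_\Omega|f|^2\widetilde u\,d\mu_g\lesssim\|\mu_g\|_C\int_{\bO}(|f|^*)^2\cM u\,d\sigma\lesssim\|\mu_g\|_C\|f\|_{H^p}^2 .
\]
For $p<2$ we use H\"older's inequality as in \cite{Pau}. Since
\[
G(fRg)^2\le(f^+)^{2-p}\,G(|f|^{p/2}Rg)^2
\]
and $|f|^p|Rg|^2$ is plurisubharmonic, \eqref{fub} with $u=1$ gives
\[
\|G(fRg)\|_p^2\lesssim\|f^+\|_p^{2-p}\int_\Omega|f|^p\,d\mu_g\lesssim\|\mu_g\|_C\|f\|_{H^p}^2 .
\]
In both cases \eqref{basic} finishes the argument.

\subsection{Necessity}
Let $p\ge2$, and let $E$ be the radial projection of $T(a)\setminus\{0\}$ onto $\bO$. Then $E\subset a+CD(a)$, so $\sigma(E)\lesssim W(a)$. By \eqref{test}, H\"older's inequality and \eqref{basic},
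\[
\mu_g(T(a))\lesssim\int_EG(k_a^NRg)^2d\sigma\lesssim W(a)^{1-2/p}\|J_gk_a^N\|_{H^p}^2\lesssim W(a)\|J_g\|_{H^p\to H^p}^2 .
\]
The case $p<2$ reduces to $p=2$ by taking $p_1=q_1=2$ in the following result. Its proof, given in Section \ref{s5}, relies only on Section \ref{s2}.

\begin{proposition}\label{extra}
Let $0<q\le p<\infty$, and assume condition \textup{(a)} or \textup{(b)} of Theorem \ref{t3}. If $p<p_1\le\infty$, $q_1<\infty$ and $1/q_1-1/p_1=1/q-1/p$, then
\[
\|J_g\|_{H^{p_1}\to H^{q_1}}\lesssim\|J_g\|_{H^p\to H^q}.
\]
\end{proposition}

\section{Proof of Theorem \ref{t2}}\label{s4}
Put $\gamma=1/p-1/q$.
\subsection{Necessity}
Cauchy's estimate on $B(a,\rho\delta(a)/2)$, together with \eqref{loc} and Lemma \ref{mean}(a), gives
\[
\delta(a)|RF(a)|\lesssim W(a)^{-1/q}\|F\|_{H^q}.
\]
For $F=J_gk_a^N$ and by \eqref{test}, this becomes $\delta(a)|Rg(a)|\lesssim W(a)^\gamma\|J_g\|_{H^p\to H^q}$.

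\subsection{Sufficiency}
We adapt Hedberg's argument \cite{He}. Suppose that $\delta|Rg|\le W^\gamma$ and $\|f\|_{H^p}=1$, and fix $\xi\in\bO$. By Lemma \ref{geo}(d), each set $\{t:2^i\le W(t\xi)<2^{i+1}\}$ has uniformly bounded measure with respect to $dt/(1-t)$. Also $|f(t\xi)|\lesssim\min(f^+(\xi),W(t\xi)^{-1/p})$. Since $0<\gamma<1/p$,
\[
G(fRg)(\xi)^2\lesssim\sum_{i\in\mathbb Z}\min\big(f^+(\xi),2^{-i/p}\big)^2\,2^{2i\gamma}\lesssim f^+(\xi)^{2(1-\gamma p)}=f^+(\xi)^{2p/q}.
\]
Hence $\|J_gf\|_{H^q}^q\lesssim\|f^+\|_p^p\lesssim1$.

\section{Proof of Theorem \ref{t3}}\label{s5}
\subsection{Sufficiency}
We have $G(fRg)\le f^+G(Rg)$. So H\"older's inequality and Proposition \ref{LP} give $\|J_gf\|_{H^q}\lesssim\|f\|_{H^p}\|g-g(0)\|_{H^r}$. Neither (a) nor (b) is needed here.

\subsection{Necessity}
Since $J_g1=g-g(0)$, necessity is the case $p_1=\infty$ of Proposition \ref{extra}. The proof of that proposition rests on the next lemma, which allows test functions that are not holomorphic. We abbreviate $\|J_g\|=\|J_g\|_{H^p\to H^q}$ and assume that this norm is finite.

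\begin{lemma}\label{maj}
Let $q\le p$, and assume \textup{(a)} or \textup{(b)}. Then every Borel function $U:\Omega\to[0,\infty)$ satisfies
\[
\|G(URg)\|_q\lesssim\|J_g\|\,\|U^*\|_p .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{extra}]
Let $f\in H^{p_1}$, $\Psi=fRg$ and $\varphi=G\Psi$. Since $f\in H^p$, we know that $\varphi\in L^q(\sigma)$. Put $\beta=q_1/q-1>0$, so that $\beta/q_1+1/p_1=1/p$. For $L>0$ consider
\[
U=\min(\cG\Psi,L)^\beta|f|,\qquad I=\int_{\bO}\varphi^q\min(\varphi,L)^{q_1-q}\,d\sigma<\infty .
\]
The substitution $x=\cG\Psi(t\xi)^2$ gives
\[
G(URg)^2=\int_0^{\varphi^2}\min(x,L^2)^\beta\,dx\gtrsim\varphi^2\min(\varphi,L)^{2\beta}.
\]
Hence $I\lesssim\|G(URg)\|_q^q$.

By Lemma \ref{mean}(b), $U^*\lesssim\min(\cM_{q/2}\varphi,L)^\beta|f|^*$. Split $\varphi$ at height $L$. As $\cM_{q/2}$ is bounded on $L^{q_1}$ and on $L^q$,
\[
\int_{\bO}\min(\cM_{q/2}\varphi,L)^{q_1}d\sigma\lesssim\int_{\{\varphi\le L\}}\varphi^{q_1}d\sigma+L^{q_1-q}\int_{\{\varphi>L\}}\varphi^q\,d\sigma=I.
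\]
Thus $\|U^*\|_p\lesssim I^{\beta/q_1}\|f\|_{H^{p_1}}$, and Lemma \ref{maj} yields
\[
I^{1/q}\lesssim\|J_g\|\,I^{1/q-1/q_1}\|f\|_{H^{p_1}}.
\]
Divide by the finite power of $I$, let $L\to\infty$, and apply \eqref{basic}.
\end{proof}

For $p>2$, Lemma \ref{maj} requires a bound on the overlap of the test functions.

\begin{lemma}\label{over}
Assume \textup{(b)}, and let $1\le s<\infty$. If $N$ is large enough, then every disjoint family $\{a_j\}$ satisfies
\[
\Big\|\sum_j|k_{a_j}|^{2N}\Big\|_s^s\lesssim\sum_j\sigma(Q_j).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{maj}]
For $i\in\mathbb Z$, let $\{a_{ij}\}_j$ be the family given by Lemma \ref{cov} with $\lambda=2^i$. Put
\[
w_i=\sigma\{U^*>2^i\},\qquad F_i=\sum_j|k_{a_{ij}}|^{2N},\qquad F=\Big(\sum_i4^iF_i\Big)^{1/2}.
\]
Then $U\lesssim F$ by \eqref{test}. We claim that
\begin{equation}\label{F}
\|F\|_p^p\lesssim\sum_i2^{ip}w_i\asymp\|U^*\|_p^p .
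\end{equation}
If $p\le2$, this follows from $F^p\le\sum_{i,j}2^{ip}|k_{a_{ij}}|^{Np}$ and \eqref{test}. If $p>2$, choose $0<\theta<1/2$ with $2+2\theta<p$. At a point where $F_i\le4^{l-i-\theta|l-i|}$ for all $i$, we have $F\le C2^l$. So Chebyshev's inequality and Lemma \ref{over}, with $s=p$ and with $s=1$, give
\[
\sigma\{F>C2^l\}\lesssim\sum_{i\le l}4^{-p(1-\theta)(l-i)}w_i+\sum_{i>l}4^{(1+\theta)(i-l)}w_i .
\]
Multiplying by $2^{lp}$ and summing over $l$ proves \eqref{F}.

Now let $f_\epsilon=\sum\epsilon_{ij}2^ik_{a_{ij}}^N$, where the sum runs over finitely many pairs and the $\epsilon_{ij}$ are independent random signs. Let $F'\le F$ be the corresponding finite square sum. Apply the Khinchine--Kahane inequalities, first in $L^2((1-t)dt)$ and then for scalars. Since $q\le p$,
\[
\|G(F'Rg)\|_q^q\asymp\mathbb E\|G(f_\epsilon Rg)\|_q^q\lesssim\|J_g\|^q\big(\mathbb E\|f_\epsilon\|_p^p\big)^{q/p}\lesssim\|J_g\|^q\|F\|_p^q .
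\]
Monotone convergence and \eqref{F} complete the proof.
\end{proof}

\subsection{Proof of Lemma \ref{over}}
We reduce the estimate to counting shapes of convex bodies.

\begin{lemma}\label{count}
Assume \textup{(b)}. There is a constant $C$ with the following property. Let $a\in\Omega$, $K\ge2$ and $0<\theta\le1$, and write $S(b)=D(a)+D(b)$. The points $b\in\Omega$ that satisfy
\begin{equation}\label{rel}
\begin{gathered}
|1-\ell(a)|\le K\big(|1-\ell(b)|+\delta(a)\big)\quad\text{for all }\ell\in\cL,\\
b-a\in KS(b),\qquad\theta D(b)\subset KD(a)
\end{gathered}
\end{equation}
can be split into at most $K^C\log^C(4/\theta)$ classes, in such a way that $S(b)\subset K^CS(b')$ whenever $b$ and $b'$ are in the same class.
\end{lemma}

Assume this for the moment. The case $s=1$ of Lemma \ref{over} follows from \eqref{test}, so let $s>1$. For $K=2,4,\dots$ and $\theta=1/2,1/4,\dots$, consider the convex sets
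\[
V_j=\Omega\cap(a_j+KD(a_j)),\qquad V_{j,\theta}=(1-\theta)V_j+\theta a_j .
\]
Let $E_{j,\theta}$ be the part of $V_{j,\theta}\setminus V_{j,2\theta}$ where $h_j/C\le\delta\le Ch_j$, with $C$ as in Lemma \ref{mean}(c). Set
\[
d\mu_{K,\theta}=\sum_jh_j^{-1}\chi_{E_{j,\theta}}\,dv .
\]
Since $v(V_{j,\theta}\setminus V_{j,2\theta})\lesssim\theta\,v(V_j)$,
\begin{equation}\label{mass}
\mu_{K,\theta}(\Omega)\lesssim\theta K^{2n}\sum_j\sigma(Q_j).
\end{equation}
We claim that, for some constant $C$,
\begin{equation}\label{pack}
\|\mu_{K,\theta}\|_C\le K^C\log^C(4/\theta).
\end{equation}

Fix $a$, and suppose that $z\in T(a)\cap E_{j,\theta}$. Convexity and \eqref{tent} give $\theta D(a_j)\subset D(z)\subset CD(a)$. Using \eqref{tent} again, we see that $b=a_j$ satisfies \eqref{rel} with $CK$ in place of $K$. Moreover, $T(a)\cap E_{j,\theta}\subset z+CK(D(a)\cap D(a_j))$.

Balanced convex bodies satisfy $v(X\cap Y)\,v(X+Y)\lesssim v(X)v(Y)$, because $X$ is covered by $O(v(X)/v(X\cap Y))$ translates of $X\cap Y$. Hence
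\[
h_j^{-1}v(T(a)\cap E_{j,\theta})\lesssim K^{2n}\,\frac{v(D(a))}{v(S(a_j))}\,\sigma(Q_j).
\]
Let $a_j$ run over one class of Lemma \ref{count}, and let $S$ be one of the bodies $S(a_j)$ in that class. The disjoint sets $Q_j$ all lie in $a+K^CS$. By Lemma \ref{geo}(a), their total measure is at most $K^Cv(S)/\delta(a)$, with a larger $C$. So the class contributes at most $K^CW(a)$ to $\mu_{K,\theta}(T(a))$. This proves \eqref{pack}.

Finally, let $u\ge0$ with $\|u\|_{s'}=1$. By \eqref{ka}, $|k_{a_j}(\xi)|\asymp|k_{a_j}((1-h_j)\xi)|$ on $\bO$. Therefore Lemma \ref{mean}(c), H\"older's inequality and Theorem \ref{carl} give
\begin{align*}
\int_{\bO}u\sum_j|k_{a_j}|^{2N}d\sigma&\lesssim\sum_{K,\theta}K^{-2N}\int_\Omega\widetilde u\,d\mu_{K,\theta}\\
&\lesssim\sum_{K,\theta}K^{-2N}\|\mu_{K,\theta}\|_C^{1/s'}\,\|\cM u\|_{s'}\,\mu_{K,\theta}(\Omega)^{1/s}.
\end{align*}
By \eqref{mass} and \eqref{pack}, this is $\lesssim(\sum_j\sigma(Q_j))^{1/s}$ when $N$ is large. Lemma \ref{over} follows by duality.

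\subsection{Proof of Lemma \ref{count}}
On a product, $D(a)$ is the product of the corresponding sets of the factors, and $\delta$ is the minimum of their functions $\delta$. Thus \eqref{rel} passes to each factor, and it is enough to treat a single factor.

Choose $\ell\in\cL$ equal to $1$ at the radial projection of $a$. Then $|\ell|<\delta(a)$ on $D(a)$, so the last condition in \eqref{rel} gives $\theta\delta(b)\lesssim K\delta(a)$. At the cost of $O(\log(4K/\theta))$ classes, we may assume that $\max(\delta(a),\delta(b))$ is comparable to a fixed number $\bar h\le1$. In dimension one, $S(b)$ is then a disc of radius $\asymp\bar h$ and we are done.

\subsubsection{Finite type}
We first show that, for some $c>0$,
\begin{equation}\label{contr}
|w|_{\zeta,\lambda h}\lesssim\lambda^{-c}|w|_{\zeta,h}\qquad(\lambda\ge1,\ 0<h\le1).
\end{equation}
For $z=(1-h)\zeta$ with $h\le1/2$ and a unit vector $e$, put
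\[
\psi(s)=\max_{|\lambda|\le s}|m(z+\lambda e)-m(z)|.
\]
The function $m$ is smooth away from $0$. By finite type, homogeneity and compactness, the Taylor polynomial of $\lambda\mapsto m(z+\lambda e)-m(z)$ of some fixed degree has norm bounded below, uniformly in $z$ and $e$. For small $s$, $\psi(s)$ is therefore comparable to the maximum modulus of this polynomial on $|\lambda|\le s$. It follows that $\psi(8s)\lesssim\psi(s)$ for $0<s\le1$.

If $w=|w|e\in D(z)$, then $\psi(|w|/2)\lesssim h$ by \eqref{loc}. Hence $m(z+\lambda w)\le1-h+C_1h$ for $|\lambda|\le4$. Take $A_1>\max(C_1,1)$ and $h\le1/(2A_1)$, and put $\vartheta=(1-A_1h)/(1-h)\in[1/2,1]$. For $|\lambda|\le2$,
\[
m(\vartheta z+\lambda w)=\vartheta\,m(z+\lambda w/\vartheta)\le1-A_1h+C_1h<1.
\]
That is, $2D((1-h)\zeta)\subset D((1-A_1h)\zeta)$. Iterating this inclusion, and using $|w|_{\zeta,h}\asymp|w|/h$ for $h\ge1/2$, we obtain \eqref{contr}.

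Now write $a=(1-h)\zeta$ and $b=(1-h')\zeta'$. By \eqref{rel}, there is $y\in\Cn$ with $|y-\zeta|_{\zeta,\bar h}\lesssim K$ and $|y-\zeta'|_{\zeta',\bar h}\lesssim K$. By \eqref{contr}, both quantities are at most $1/2$ when $\bar h$ is replaced by $K^C\bar h$. Comparing denominators at $y$ gives $|\cdot|_{\zeta,K^C\bar h}\asymp|\cdot|_{\zeta',K^C\bar h}$. So $|\cdot|_{\zeta,\bar h}$ and $|\cdot|_{\zeta',\bar h}$ agree up to a power of $K$. Consequently $S(b)$ agrees, up to a power of $K$, with the unit ball of $|\cdot|_{\zeta,\bar h}$, which does not depend on $b$.

\subsubsection{Dimension two}
Let $\tau(b)=\sup\{|w|:w\in D(b)\}\ge\rho\delta(b)$. At the cost of another factor $O(\log(4K/\theta))$ in the number of classes, we may assume that $\max(\tau(a),\tau(b))$ is comparable to a fixed number $t\gtrsim\bar h$.

For $b=(1-h)\zeta$, choose $\ell_b\in\cL$ with $\ell_b(\zeta)=1$ and a unit vector $e_b\in\ker\ell_b$. Since $\ell_b(\Omega)$ is convex, there is a unimodular $\omega_b$ with $\re\omega_b(\ell_b-1)<0$ on $\Omega$. We can write $\omega_b\ell_b(w)=\kappa_b\det(e_b,w)$ with $|\kappa_b|\asymp1$. Every vector has the form
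\begin{equation}\label{dec}
w=\ell_b(w)\zeta+\lambda e_b .
\end{equation}
The set $D(b)$ contains $B(0,\rho\delta(b))$, and $|\ell_b|<\delta(b)$ on it. Applying \eqref{dec} to a nearly longest vector of $D(b)$ gives $\tau(b)e_b\in CD(b)$.

By \eqref{rel},
\begin{equation}\label{near}
|1-\ell_b(a)|\lesssim K\bar h,
\end{equation}
and so $|\ell_b|\lesssim K\bar h$ on $S(b)$. The preceding reasoning, applied to $S(b)$, gives
\[
cK^{-1}P_b\subset S(b)\subset CKP_b,\qquad P_b=\{w:|\ell_b(w)|\le\bar h,\ |w|\le t\}.
\]
In view of \eqref{dec}, it remains to form $O(K^2)$ classes within which
\begin{equation}\label{angle}
|\det(e_b,e_{b'})|\lesssim K\bar h/t .
\end{equation}

If $\tau(b)\le\tau(a)$, then $te_a\in CD(a)$, and \eqref{near} gives $|\det(e_b,e_a)|\lesssim K\bar h/t$. These points form one class.

For the remaining points, $\tau(b)\asymp t$. Hence $b+\lambda te_b\in\Omega$ for $|\lambda|\le c_0$, where $c_0>0$ is a constant. Also, by \eqref{rel}, \eqref{dec} and \eqref{near},
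\[
b-a=\lambda_bte_b+O(K\bar h),\qquad|\lambda_b|\lesssim K.
\]
Take two such points $b,b'$, and put $x=\det(e_{b'},e_b)$. Evaluate $\re\omega_{b'}(\ell_{b'}-1)<0$ at $b+\lambda te_b$, maximize over $\lambda$, and use \eqref{near}. Then exchange the roles of $b$ and $b'$. With a constant $c_1>0$, this gives
\[
\re(\kappa_{b'}\lambda_bx)+c_1|x|\le CK\bar h/t,\qquad-\re(\kappa_b\lambda_{b'}x)+c_1|x|\le CK\bar h/t .
\]
Sort the points into $O(K^2)$ classes according to the value of $\lambda_b/\kappa_b$, so that $|\kappa_{b'}\lambda_b-\kappa_b\lambda_{b'}|\le c_1$ within a class. Adding the two inequalities yields \eqref{angle}. This proves Lemma \ref{count}, and with it Theorems \ref{t1} and \ref{t3}.

\section{Proof of Theorem \ref{t4}}\label{s6}
\subsection{The domain}
Let $d=n-2$, $\kappa=1/(2n)$ and $\mathbf 1=(1,\dots,1)\in\mathbb R^n$. Let $\mathbb S$ be the unit sphere of $\mathbf 1^\perp\subset\mathbb R^n$, which has dimension $d$. Define
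\[
\Omega=\Big\{z\in\Cn:\sum_{i=1}^n\Big(\frac1n+\kappa\theta_i\Big)|z_i|<1\ \text{ for all }\theta\in\mathbb S\Big\}.
\]
All the weights are positive, so this is the unit ball of a norm. Its boundary points are given by
\[
|z_i|=1-\kappa s+s\theta_i,\qquad\theta\in\mathbb S,\quad 0\le s\le1/\kappa,
\]
subject to these numbers being nonnegative. In these coordinates $d\sigma\lesssim s^d\,ds\,d\theta\,d\phi$, where $d\phi$ is Haar measure in the arguments. The two measures are comparable for $s\le1/4$.

Write a multi-index of length $k$ as $\alpha=(k/n)\mathbf 1+\kappa y$ with $y\perp\mathbf 1$, so that $|y|\le2nk$. Since $x\le e^{x-1}$, and $x\ge e^{x-1-C(x-1)^2}$ for $x\ge1/2$, on $\bO$ we have
\begin{equation}\label{mon}
|z^\alpha|\le e^{-\kappa s(k-y\cdot\theta)},
\end{equation}
and the two sides are comparable when $s\le1/4$ and $ks^2\le4$.

The hypotheses say that $r<p$ and $d(p-2)>2n$. We can therefore fix $\beta$ with
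\begin{equation}\label{beta}
0<\beta<d/2,\qquad\beta(r-2)<n<\beta(p-2).
\end{equation}
The symbols $g$ with $g(0)=0$ and $\|J_g\|_{H^p\to H^q}<\infty$ form a quasi-Banach space, because $\|g\|_{H^q}\lesssim\|J_g\|_{H^p\to H^q}$. This space contains $\{g\in H^r:g(0)=0\}$ continuously. By the open mapping theorem, it suffices to find homogeneous polynomials $g$ for which $\|J_g\|_{H^p\to H^q}/\|g\|_{H^r}$ is arbitrarily small.

\subsection{The symbols}
Let $L$ be a large integer, and set
\[
\Lambda=L^4,\qquad t=L^{-3},\qquad\Delta=L^{-\beta/d}.
\]
Note that $L\Delta^2\to\infty$. Take a maximal $\Delta$-separated set $\theta^1,\dots,\theta^M$ in $\mathbb S$, so that $M\asymp\Delta^{-d}=L^\beta$. Uniformly in $\theta\in\mathbb S$ and $u\ge0$,
\begin{equation}\label{lat}
\sum_je^{-u|\theta-\theta^j|^2}\lesssim1+M(1+u)^{-d/2}.
\end{equation}
Choose multi-indices $\alpha^j$ of length exactly $\Lambda$ whose vectors $y$ equal $(\Lambda-1/t)\theta^j+O(1)$. By \eqref{mon},
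\begin{equation}\label{peak}
|z^{\alpha^j}|\lesssim\exp\big(-cs/t-c\Lambda s|\theta-\theta^j|^2\big),
\end{equation}
and $|z^{\alpha^j}|\asymp1$ when $s\le2t$ and $|\theta-\theta^j|\le L^{-1/2}$.

Fix $B\ge2$, and put
\begin{gather*}
E=\{t/B\le s\le Bt,\ \min_j|\theta-\theta^j|\le BL^{-1/2}\}\subset\bO,\\
X=t^{d+1}ML^{-d/2}=\Lambda^{-d-1}ML^{n/2}.
\end{gather*}
Below, $o(\cdot)$ refers to $L\to\infty$ with $B$ fixed, and a subscript $B$ marks constants that may depend on $B$. We have $\sigma(E)\asymp_BX$.

Let $\Sigma=(\sum_j|z^{\alpha^j}|^2)^{1/2}$. We claim that
\begin{equation}\label{out}
\int_{\bO\setminus E}\Sigma^r\,d\sigma\le(\epsilon(B)+o(1))X,\qquad\text{where }\lim_{B\to\infty}\epsilon(B)=0.
\end{equation}
Where $\Lambda s\le\Delta^{-2}$, \eqref{lat} and \eqref{peak} give $\Sigma^2\lesssim M(1+\Lambda s)^{-d/2}$. This region contributes at most a constant times
\[
\Lambda^{-d-1}M^{r/2}\int_0^{\Delta^{-2}}(1+u)^{d-dr/4}du\lesssim\Lambda^{-d-1}\big(M^{r/2}+\Delta^{-2d-2}\big)\log L.
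\]
After division by $X$, the two terms are comparable to $L^{(\beta(r-2)-n)/2}\log L$ and $L^{n(\beta/d-1/2)}\log L$. Both tend to zero by \eqref{beta}.

Where $\Lambda s>\Delta^{-2}$, the same estimates give
\[
\Sigma^r\lesssim\exp\big(-c's/t-c'\Lambda s\min_j|\theta-\theta^j|^2\big).
\]
Rescale $s$ by $t$, and $\theta-\theta^j$ by $L^{-1/2}$. The part of this region outside $E$ then contributes at most $CX$ times a tail of the convergent integral
\[
\int_0^\infty\int_{\mathbb R^d}e^{-c''s(1+|x|^2)}s^d\,dx\,ds,
\]
namely its part outside $\{1/B\le s\le B,\ |x|\le B\}$. This proves \eqref{out}.

By Khinchine's inequality, we can choose signs so that $g=\sum_j\pm z^{\alpha^j}$ satisfies
\begin{equation}\label{gout}
\int_{\bO\setminus E}|g|^r\,d\sigma\lesssim(\epsilon(B)+o(1))X .
\end{equation}
On $E$, the terms of $g$ other than the one with the nearest $\theta^j$ add up to $o(1)$, because $L\Delta^2\to\infty$. So for large $L$,
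\begin{equation}\label{gin}
|g|\lesssim1\ \text{ on }E,\qquad\|g\|_{H^r}^r\gtrsim X,
\end{equation}
with constants independent of $B$.

\subsection{The norm of $J_g$}
By dilation, it is enough to consider $f=\sum c_\alpha z^\alpha$ holomorphic near $\overline\Omega$ with $\|f\|_{H^p}\le1$, and to estimate $\|J_gf\|_q$. Since $g$ is homogeneous of degree $\Lambda$, we have $J_gf=gf^\flat$, where
\[
f^\flat(z)=\Lambda\int_0^1f(\tau z)\tau^{\Lambda-1}d\tau=\sum_\alpha\frac{\Lambda}{\Lambda+|\alpha|}c_\alpha z^\alpha .
\]
Minkowski's inequality gives $\|f^\flat\|_p\le1$. Denote the mean over a set $Y\subset\bO$ by $\langle\cdot\rangle_Y$. The key estimate is
\begin{equation}\label{key}
\langle|f^\flat|^2\rangle_E=o(X^{-2/p}),\quad\text{uniformly in }f.
\end{equation}

If $Y$ is invariant under the torus, the monomials are orthogonal on $Y$, and H\"older's inequality gives
\begin{equation}\label{orth}
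\sum_\alpha|c_\alpha|^2\langle|z^\alpha|^2\rangle_Y\le\sigma(Y)^{-2/p}.
\end{equation}
Fix $0<\nu<1$ with $n+2\nu(d+1)<\beta(p-2)$. We split the orthogonal expansion of the left side of \eqref{key} into three parts, writing $k$ and $y$ for the data of $\alpha$.

\emph{Case 1: $k>\Lambda L^\nu$.} Here $\Lambda/(\Lambda+k)\le L^{-\nu}$. By \eqref{orth} with $Y=E$, these terms contribute $\lesssim_BL^{-2\nu}X^{-2/p}$.

\emph{Case 2: $k\le\Lambda L^\nu$ and $b:=t(|y|-k)\ge1$.} On $E$, \eqref{mon} gives $|z^\alpha|\le e^{\kappa Bb}$. On the set
\[
L^{1/2}t\le s\le2L^{1/2}t,\qquad\big|\theta-y/|y|\big|\le L^{-3},
\]
it gives $|z^\alpha|\gtrsim e^{\kappa L^{1/2}b}$, and this set has measure at least $L^{-C}$. Hence
\[
\langle|z^\alpha|^2\rangle_E\lesssim L^Ce^{-2\kappa(L^{1/2}-B)}\langle|z^\alpha|^2\rangle_{\bO}.
\]
By \eqref{orth} with $Y=\bO$, these terms contribute $o(1)$. This is enough because $X\lesssim1$.

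\emph{Case 3: $k\le\Lambda L^\nu$ and $|y|<k+1/t$.} Group the indices according to the smallest $u\in\{1,2,4,\dots\}$ with $kt\le u$. Then $u\le2L^{1+\nu}$. Let $\theta^*=y/|y|$, or any point of $\mathbb S$ if $y=0$. We have
\[
k-y\cdot\theta\ge\tfrac14k|\theta-\theta^*|^2-1/t,
\]
and so $|z^\alpha|^2\lesssim_B\exp(-c_Bu|\theta-\theta^*|^2)$ on $E$. The set $E$ consists of $M$ pieces of equal size, whose angular diameters are $o(\Delta)$. Thus \eqref{lat} gives
\[
\langle|z^\alpha|^2\rangle_E\lesssim_BM^{-1}+u^{-d/2}.
\]
On the other hand, $|z^\alpha|\asymp1$ on $Y_u=\{s\le t/u\}$, and $\sigma(Y_u)\asymp(t/u)^{d+1}$. Apply \eqref{orth} with $Y=Y_u$ to each group. The terms of this case contribute at most $C_BX^{-2/p}$ times
\[
\sum_u\big(M^{-1}+u^{-d/2}\big)\big(u^{d+1}ML^{-d/2}\big)^{2/p}\lesssim L^{(n+2\nu(d+1)-\beta(p-2))/p}+L^{(2\beta-d)/p}.
\]
In the last step we used $2(d+1)/p<d/2$, which is the hypothesis on $p$. Both exponents on the right are negative, so \eqref{key} is proved.

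Since $q<p$ and $\langle|f^\flat|^p\rangle_E\lesssim_BX^{-1}$, H\"older's inequality and \eqref{key} give $\langle|f^\flat|^q\rangle_E=o(X^{-q/p})$. By \eqref{gin}, $\|gf^\flat\|_{L^q(E)}=o(X^{1/r})$. On $\bO\setminus E$ we use H\"older's inequality and \eqref{gout}. Altogether,
\[
\limsup_{L\to\infty}\frac{\|J_g\|_{H^p\to H^q}}{\|g\|_{H^r}}\lesssim\epsilon(B)^{1/r},
\]
with a constant independent of $B$. Letting $B\to\infty$ proves Theorem \ref{t4}.

\section{Proof of Proposition \ref{LP}}\label{s7}
\subsection{The maximal function}
If $F$ is holomorphic near $\overline\Omega$, then $|F|^{p/2}$ is dominated by the harmonic function with the same boundary values. So Theorem \ref{dahl} gives $\|\mathcal NF\|_p\lesssim\|F\|_p$. For general $F$, dilation and Fatou's lemma give $\|\mathcal NF\|_p\lesssim\|F\|_{H^p}$. Conversely, $\|F\|_{H^p}\le\|F^+\|_p\le\|\mathcal NF\|_p$. This proves the first and the last assertions. By Theorem \ref{dahl}, it also gives $\|F-F(0)\|_{H^p}\asymp\|\mathcal SF\|_p$.

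\subsection{The square function}
The balls $B(t\zeta,\rho(1-t)/2)$ lie in $\Gamma(\zeta)$. The submean value inequality for $|\nabla F|^2$ on these balls gives $G(RF)\lesssim\mathcal SF$.

For the converse, let $\Psi=RF$ and $0<s<\min(p,2)$. For $j\ge0$ put
\[
A_j(\xi)^2=\int_{I_j}|\Psi(t\xi)|^2(1-t)\,dt,\qquad I_j=\{t\ge0:2^{-j-2}\le1-t\le2^{-j+1}\}.
\]
Let $b_j=(M_0A_j^s)^{1/s}$, where $M_0$ is the Hardy--Littlewood maximal operator for Euclidean balls on $\bO$. Suppose that $2^{-j-1}<\delta(w)\le2^{-j}$ and $|w-\zeta|\lesssim\delta(w)$. The interior gradient estimate, polar coordinates and H\"older's inequality in $t$ give
\[
\big(\delta(w)^2|\nabla\Psi(w)|\big)^s\lesssim\delta(w)^{s-2n}\int_{B(w,\rho\delta(w)/2)}|\Psi|^s\,dv\lesssim b_j(\zeta)^s .
\]
Now $\nabla F(z)=\int_0^1(\nabla\Psi)(tz)\,dt$. If $z\in\Gamma(\zeta)$, then $|tz-\zeta|\lesssim\delta(tz)$ and $1-t\le\delta(tz)$. So when $2^{-k-1}<\delta(z)\le2^{-k}$,
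\[
|\nabla F(z)|\lesssim\sum_{j\le k}2^jb_j(\zeta).
\]
Therefore
\[
\mathcal SF^2\lesssim\sum_k\Big(\sum_{j\le k}2^{j-k}b_j\Big)^2\lesssim\sum_jb_j^2 .
\]
The Fefferman--Stein inequality \cite{FS} in $L^{p/s}(\ell^{2/s})$ applies on $\bO$, which is bi-Lipschitz equivalent to a sphere. It yields
\[
\|\mathcal SF\|_p\lesssim\Big\|\Big(\sum_jA_j^2\Big)^{1/2}\Big\|_p\lesssim\|G(RF)\|_p,
\]
and the proof is complete.

\end{document}
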